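\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spe}{Spectrum}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Ab}{Ab}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfT}{\mathfrak{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp Bounds on Successive Minima of Orders in Number Fields of Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

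\begin{document}

\begin{abstract}
Lenstra conjectured that the successive minima of an order in a degree $n$ number field satisfy $\lambda_{i+j}\ll_n\lambda_i\lambda_j$ whenever $i+j$ has no carries in a suitable mixed radix. Vemulapalli showed that this holds exactly when $n$ is a prime power, a product of two primes, or $12$. We prove that $\lambda_{i+j}\ll_n\lambda_i^{\varphi}\lambda_j$ holds in every degree, where $\varphi$ is the golden ratio, and that $\varphi$ is optimal in all the remaining degrees except possibly $18$, $20$, $24$ and $28$. We also compute the successive minima spectrum in these four degrees and in several new infinite families, in terms of subadditive functions on abelian groups. Finally, we show that no description by abelian groups is valid in all degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $n\geq2$ with complex embeddings $\sigma_1,\dots,\sigma_n$, and put $|v|^2=\frac1n\sum_s|\sigma_s(v)|^2$. Write $[n]=\{0,\dots,n-1\}$. If $\mfa$ is a fractional ideal of an order $\cO\subseteq K$ and $i\in[n]$, then $\lambda_i(\mfa)$ is the least $r$ such that the elements of $\mfa$ of length at most $r$ span a space of dimension greater than $i$. Products of short vectors are short, and this forces inequalities among the $\lambda_i$. Which inequalities hold depends on how the short vectors meet the subfields of $K$. The following notation from \cite{V} records this.

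\begin{definition}
A \emph{tower type} of degree $n$ is a tuple $\mfT=(n_1,\dots,n_t)$ of integers greater than $1$ with product $n$. Its \emph{partial products} are $1,n_1,n_1n_2,\dots,n$. For $i,j\in[n]$, the addition $i+j$ \emph{overflows modulo $d$} if the remainders of $i$ and $j$ modulo $d$ add up to at least $d$. It \emph{does not overflow modulo $\mfT$} if it overflows modulo no partial product. Equivalently, there are no carries in the mixed radix $\mfT$.
\end{definition}

\subsection{Bounds on successive minima of orders in number fields}

Suppose $n$ is a prime power, a product of two primes, or $12$. Vemulapalli \cite[Theorems 1.9 and 1.16]{V} proved that every order of degree $n$ then has a tower type $\mfT$ with $\lambda_{i+j}\ll_n\lambda_i\lambda_j$ whenever $i+j$ does not overflow modulo $\mfT$. She also proved that this statement is false for every other $n$. Our main theorem is a bound for all $n$. Throughout, $\varphi=(1+\sqrt5)/2$.

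\begin{theorem}\label{thm:main}
Let $\cO$ be an order in a number field of any degree $n$. There is a tower type $\mfT$, depending only on $\cO$, such that
\[
\lambda_{i+j}(\mfa)\leq n\,\lambda_i(\cO)^{\varphi}\,\lambda_j(\mfa)
\]
for every fractional ideal $\mfa$ of $\cO$ and every addition $i+j$ that does not overflow modulo $\mfT$.
\end{theorem}

When $\mfa=\cO$ we may take $i\leq j$, so that the exponent falls on the smaller minimum. Even then it cannot be lowered.

\begin{theorem}\label{thm:sharp}
Suppose $n$ is not a prime power, not a product of two primes, and not one of $12,18,20,24,28$. Let $\gamma<\varphi$ and $C>0$. There is an order $\cO$ in a degree $n$ number field with the following property. For every tower type $\mfT$ there are $i\leq j$ such that $i+j$ does not overflow modulo $\mfT$ and
\[
\lambda_{i+j}(\cO)>C\,\lambda_i(\cO)^{\gamma}\,\lambda_j(\cO).
\]
\end{theorem}

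Thus, outside the four degrees $18,20,24,28$, the least admissible exponent $\gamma\geq1$ is either $1$ or $\varphi$, and we know which.

Here is where the golden ratio comes from. Put $t=\log\lambda_i$. A failure of the bound with exponent $\gamma$ produces a subfield $H$, by Kneser's theorem. This field contains every vector of logarithmic length at most $(\gamma-1)t$. In the critical case, it also lies in the field generated by the vectors of logarithmic length at most $t$. Two failures at scales $t\leq t'$ share a subfield if $t'\leq\gamma t$, by a theorem of Bachoc, Serra and Z\'emor. Their fields are nested if $(\gamma-1)t'\geq t$. These two ranges cover all $t'\geq t$ exactly when $\gamma(\gamma-1)\geq1$.

\subsection{The successive minima spectrum}

As in \cite{V}, let $\Spe(\Sigma_n)\subseteq\RR^{n-1}$ be the set of limit points of the multiset of points
\[
\big(\log_{|\Disc\cO|}\lambda_1(\cO),\dots,\log_{|\Disc\cO|}\lambda_{n-1}(\cO)\big),
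\]
where $\cO$ runs over the isomorphism classes of orders in degree $n$ number fields. This set is computed in \cite{V} when $n$ is a prime power, a product of two primes, or $12$. Question 1.17 of \cite{V} asks for it in the other degrees, the first of which is $18$. There is a natural candidate.

\begin{definition}
A \emph{length function} on a finite abelian group $\Gamma$ is a function $w\colon\Gamma\to\RR_{\geq0}$ with $w(0)=0$ and $w(g+h)\leq w(g)+w(h)$. Its \emph{weights} $0=x_0\leq x_1\leq\dots\leq x_{n-1}$, where $n=|\Gamma|$, are its values listed with multiplicity. Let $\Ab(\Gamma)$ be the set of points $(x_1,\dots,x_{n-1})$ given by length functions whose values add up to $1/2$. Let $\Gamma_n$ be the group of order $n$ that is a product of cyclic groups of prime order.
\end{definition}

The set $\Ab(\Gamma)$ is a union of explicit polytopes, one for each ordering of $\Gamma$, and it is always contained in the spectrum.

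\begin{theorem}\label{thm:spectrum}
We have $\Spe(\Sigma_n)=\Ab(\Gamma_n)$ in each of the following cases, where $p$ is a prime:
\begin{enumerate}
\item $n=2p^k$;
\item $n=2^ap$ with $p>2^{a-1}$;
\item $n=3p^2$ or $n=5p^2$;
\item $n=24$ or $n=30$.
\end{enumerate}
\end{theorem}

Together with \cite{V}, this determines the spectrum for all $n<60$ other than $36$, $42$ and $48$. One might expect the same formula for all $n$. It is false, even if every abelian group is allowed.

\begin{theorem}\label{thm:failure}
There is an integer $N$ such that, for every multiple $n$ of $N$, the set $\Spe(\Sigma_n)$ strictly contains the union of the sets $\Ab(\Gamma)$ over all abelian groups $\Gamma$ of order $n$.
\end{theorem}

We do not determine the spectrum for general $n$, and our $N$ is not explicit. In degrees $18,20,24,28$, Theorem \ref{thm:spectrum} reduces the optimal exponent to a finite computation, which we have not carried out.

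\subsection{Bounds on scrollar invariants of curves}

Let $C$ be a smooth projective geometrically irreducible curve over a field $k$, and let $\pi\colon C\to\PP^1$ be finite of degree $n\geq2$. For a line bundle $\cL$ on $C$, write $\pi_*\cL\simeq\bigoplus_{i\in[n]}\cO_{\PP^1}(-e_i(\cL))$ with $e_0(\cL)\leq\dots\leq e_{n-1}(\cL)$.

\begin{theorem}\label{thm:curves}
There is a tower type $\mfT$, depending only on $\pi$, such that $e_{i+j}(\cL)\leq\varphi\,e_i(\cO_C)+e_j(\cL)$ for every $\cL$ and every addition $i+j$ that does not overflow modulo $\mfT$. If $k$ has characteristic zero and $n$ is as in Theorem \ref{thm:spectrum}, then the $e_i(\cO_C)$ are the weights of a length function on $\Gamma_n$.
\end{theorem}

\subsection{Previous work}

The closest work is \cite{V}. We take from it the language of tower types, the use of Kneser's theorem, and the description of the spectrum by flags. For fields with no intermediate subfields, the bound $\lambda_{i+j}\ll_n\lambda_i\lambda_j$ is an unpublished theorem of Bhargava and Lenstra, recorded there. Our examples in Section \ref{sec:construction} refine the counterexamples to Lenstra's conjecture in \cite[\S6]{V}.

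The companion paper \cite{V2} compares flags in fields with flags in abelian groups, and shows that every flag type of a group is realized by a field. Theorem \ref{thm:failure} shows that the converse fails. For a single product of two subspaces, Eliahou, Kervaire and Lecouvey \cite{EKL} proved that the least possible dimension is given by the same kind of formula as for sumsets in abelian groups.

Our main tool is the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. We use it in the stronger form of Bachoc, Serra and Z\'emor \cite{BSZ}, which follows an idea of Balandraud. Compression of sumsets is a standard device; see Bollob\'as and Leader \cite{BL}. Vakil and Vemulapalli \cite{VV} study which scrollar invariants are attained by smooth curves. We do not address that question or its analogue for maximal orders.

\subsection{Outline}

Section \ref{sec:constraints} proves Theorem \ref{thm:main}, and Section \ref{sec:construction} proves Theorem \ref{thm:sharp}. Section \ref{sec:good} models subspaces of a field by subsets of a group and deduces Theorem \ref{thm:spectrum}. Section \ref{sec:bad} finds an extension of degree $105$ with no such model and deduces Theorem \ref{thm:failure}. Section \ref{sec:curves} treats curves.

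\section{Joint constraints on successive minima}\label{sec:constraints}

Let $K/L$ be a field extension of degree $n\geq2$. Subspaces, dimensions and degrees are over $L$ unless we say otherwise. For subspaces $A,B\subseteq K$, let $AB$ be the span of the products. Let $\Stab(A)$ be the field $\{v\in K:vA\subseteq A\}$, and let $L(A)$ be the field generated by $A$.

\begin{theorem}[{\cite[Theorems 2 and 3]{BSZ}}]\label{thm:kneser}
Let $A\subseteq K$ be a nonzero subspace.
\begin{enumerate}
\item If $B\neq0$ and $H=\Stab(AB)$ has degree $h$, then $\dim AB\geq\dim HA+\dim HB-h$.
\item Suppose some $B\neq0$ satisfies $\dim AB<\dim A+\dim B-1$. Then there is a field $M\supsetneq L$ that is contained in $\Stab(AB)$ for every such $B$.
\end{enumerate}
\end{theorem}

Part (1) is the usual form of Kneser's inequality applied to $HA$ and $HB$. Neither part requires separability.

\begin{definition}
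A \emph{filtration} of $K/L$ is an increasing family of subspaces $(W_a)_{a\in\RR_{\geq0}}$ such that $1\in W_0$, such that $W_aW_b\subseteq W_{a+b}$, and such that $x_i=\min\{a:\dim W_a>i\}$ exists for each $i\in[n]$. The $x_i$ are its \emph{weights}.
\end{definition}

\begin{lemma}\label{lem:rigid}
Let $1\in A\subseteq A^+$ and $B$ be subspaces with $\dim A>i$, $\dim B>j$ and $\dim A^+B\leq i+j$. Put $H=\Stab(AB)$. Then $A^+B=AB$, and either $A^+\subseteq H$ or $H\subseteq L(A)$.
\end{lemma}

\begin{proof}
Let $h=[H:L]$, and suppose $vB\not\subseteq AB$ for some $v\in A^+$. The image of $vHB$ in $K/AB$ is a nonzero $H$-space. So the image of $vB$ has dimension at least $h-(\dim HB-\dim B)$. Theorem \ref{thm:kneser}(1) gives
\[
\dim A^+B\geq\dim AB+h-\dim HB+\dim B\geq\dim HA+\dim B>i+j,
\]
a contradiction. Hence $A^+B=AB$.

Applying Theorem \ref{thm:kneser}(1) to $A^+$ and $B$, we get
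\[
\dim HA^+\leq i+j+h-\dim HB\leq\dim A+h-2.
\]
If $A^+\not\subseteq H$, then $\dim HA^+\geq2h$. For $v\in H^\times$, the subspaces $A$ and $vA$ of $HA^+$ have codimension at most $h-2$, so they meet nontrivially. Thus $v$ is a ratio of two elements of $A$.
\end{proof}

\begin{proposition}\label{prop:golden}
For every filtration of $K/L$ there is a tower type $\mfT$ with the following property. If $i+j$ does not overflow modulo $\mfT$ and $\dim B>j$, then $\dim W_{\varphi x_i}B>i+j$.
\end{proposition}

\begin{proof}
We induct on $n$. Call $(i,j,B)$ \emph{exceptional} if $i+j<n$, $\dim B>j$ and $\dim W_{\varphi x_i}B\leq i+j$. If no triple is exceptional, take $\mfT=(n)$. Assume from now on that some triple is.

For an exceptional triple, put $t=x_i$ and $H=\Stab(W_tB)$. We have $i\geq1$, so $t\geq x_1$. Lemma \ref{lem:rigid} gives $W_{\varphi t}B=W_tB$. Since $1+\varphi^{-1}=\varphi$, we have $W_{t/\varphi}W_tB\subseteq W_tB$, and therefore
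\begin{equation}\label{eq:lower}
W_{t/\varphi}\subseteq H.
\end{equation}
Say the triple has \emph{type I} if $W_{\varphi t}\subseteq H$, and \emph{type II} otherwise. In type II, the lemma gives $H\subseteq L(W_t)$.

\smallskip
\noindent\textbf{Claim: some field $M\supsetneq L$ lies in $H$ for every exceptional triple.}
If every triple of type II has $t\geq\varphi x_1$, then $M=L(W_{x_1})$ works, by \eqref{eq:lower} and the definition of type I.

Otherwise, let $t_0<\varphi x_1$ be the least value of $t$ among triples of type II, and put $I=W_{\varphi t_0}$. Consider a triple of type II with $t\leq\varphi t_0$. Then $W_t\subseteq I\subseteq W_{\varphi t}$, so $IB=W_tB$, and
\[
\dim IB\leq i+j<\dim I+\dim B-1.
\]
Theorem \ref{thm:kneser}(2), applied to $I$, gives one field $M\supsetneq L$ contained in $H$ for all these triples. Taking a triple of type II with $t=t_0$ shows that $M\subseteq L(W_{t_0})$.

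It remains to check that $W_{t_0}\subseteq H$ for the other triples. In type II with $t>\varphi t_0$, this follows from \eqref{eq:lower}. In type I, it holds because $t_0<\varphi x_1\leq\varphi t$. This proves the claim.

\smallskip
Let $m=[M:L]$. We have $m<n$, because $M$ stabilizes a nonzero proper subspace. Let $\mfT'$ be the tower type given by induction for the filtration $(MW_a)$ of $K/M$, and put $\mfT=(m,\mfT')$.

Suppose $(i,j,B)$ is exceptional and $i+j$ does not overflow modulo $\mfT$. Put $i'=\lfloor i/m\rfloor$ and $j'=\lfloor j/m\rfloor$. Then $i'+j'$ does not overflow modulo $\mfT'$, and $m(i'+j'+1)>i+j$. We have $\dim_MMB>j'$. Also $\dim_MMW_{x_i}>i'$, so the weight of index $i'$ of $(MW_a)$ is at most $x_i$. By induction, $(MW_{\varphi x_i})(MB)$ has $M$-dimension greater than $i'+j'$. By the claim, this space equals $W_{\varphi x_i}B$. Hence $\dim W_{\varphi x_i}B>i+j$, a contradiction.
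\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\|v\|=\max_s|\sigma_s(v)|$. Then $\|uv\|\leq\|u\|\|v\|$, $|uv|\leq\|u\||v|$, and $\|v\|\leq\sqrt n\,|v|$. The spaces $W_a=\QQ\la v\in\cO:\|v\|\leq e^a\ra$ therefore form a filtration of $K/\QQ$ with $e^{x_i}\leq\sqrt n\,\lambda_i(\cO)$. Take $\mfT$ from Proposition \ref{prop:golden}, and let $B$ be spanned by the elements of $\mfa$ of length at most $\lambda_j(\mfa)$. Then $W_{\varphi x_i}B$ has dimension greater than $i+j$. It is spanned by elements of $\mfa$ of length at most $e^{\varphi x_i}\lambda_j(\mfa)\leq n^{\varphi/2}\lambda_i(\cO)^\varphi\lambda_j(\mfa)$.
\end{proof}

\section{Constructing orders that attain the exponent}\label{sec:construction}

We use the following restatement of \cite[Theorem 1.22]{V}.

\begin{theorem}[Vemulapalli]\label{thm:flags}
A point $(x_1,\dots,x_{n-1})$ with coordinate sum $1/2$ lies in $\Spe(\Sigma_n)$ if and only if $0,x_1,\dots,x_{n-1}$ are the weights of a filtration of $K/\QQ$ for some number field $K$ of degree $n$.
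\end{theorem}

The statement in \cite{V} uses flags $\QQ=F_0\subset\dots\subset F_{n-1}=K$. A point of the polytope attached there to a flag gives the filtration $W_a=F_{\max\{i:x_i\leq a\}}$. Conversely, every filtration can be refined to a flag.

\begin{lemma}[compare \cite{V2}]\label{lem:ab}
If $\Gamma$ is abelian of order $n$, then $\Ab(\Gamma)\subseteq\Spe(\Sigma_n)$.
\end{lemma}

\begin{proof}
Write $\Gamma=\prod_s\ZZ/m_s\ZZ$, and adjoin to $\QQ$ the real $m_s$-th roots of distinct primes. The resulting field has a basis of monomials $(v_g)_{g\in\Gamma}$ with $v_0=1$ and $v_gv_h\in\QQ v_{g+h}$. A length function $w$ gives the filtration $W_a=\QQ\la v_g:w(g)\leq a\ra$, which has the same weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Given weights $x_0,\dots,x_{n-1}$, call $(i,j)$ \emph{extreme} if $1\leq i\leq j$, $x_i>0$ and $x_{i+j}\geq\varphi x_i+x_j$. It suffices to find a length function on a group of order $n$ such that every tower type has an extreme pair that does not overflow. Indeed, after rescaling, Lemma \ref{lem:ab} gives orders of unbounded discriminant with $\lambda_i=|\Disc|^{x_i+o(1)}$. Along this sequence, $\lambda_{i+j}/(\lambda_i^\gamma\lambda_j)\to\infty$ for every extreme pair.

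We represent residue classes by their least nonnegative elements. Put $g(0)=0$ and $g(b)=\varphi$ for $b\neq0$.

\smallskip
\noindent\textbf{Case 1: $n=Pqr$ with $P\geq4$, $q\geq2$, $r\geq3$ and $\gcd(P,q)=1$.}
Define $f$ on $\ZZ/P\ZZ$ by
\[
f(0)=0,\qquad f(1)=1,\qquad f(a)=\varphi\ \ (2\leq a\leq P-2),\qquad f(P-1)=\varphi+1.
\]
This is a length function, because $f(2)\leq2$ and every other sum of two nonzero values is at least $\varphi+1$. On $\ZZ/P\ZZ\times\ZZ/q\ZZ\times\ZZ/r\ZZ$, put
\[
w(a,b,e)=\begin{cases}\max(f(a),g(b))&e=0,\\10+f(a)&e=1,\\13+g(b)&e=2,\\16&e\geq3.\end{cases}
\]
If both summands have $e\neq0$, subadditivity holds because $16\leq10+10$. Otherwise it follows from that of $f$ and $g$. With $m=Pq$, the weights satisfy
\begin{gather*}
x_1=1,\quad x_{m-q-1}=\varphi,\quad x_{m-1}=\varphi+1,\quad x_m=x_{m+1}=10,\\
x_{2m-q}=10+\varphi^2,\quad x_{2m+P-1}=13,\quad x_{2m+P}=13+\varphi.
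\end{gather*}
So $(1,2m+P-1)$ and $(m-q-1,m+1)$ are extreme. Since $10>(\varphi+1)^2$, so is every pair $1\leq i\leq j$ with $i+j=m$.

Let $\mfT=(n_1,\dots,n_t)$. Suppose $m$ is not a partial product, and let $d<m$ be the largest partial product dividing $m$. The addition $d+(m-d)$ does not overflow modulo a divisor of $d$. It overflows modulo a larger partial product only if that product divides $m$. So it does not overflow modulo $\mfT$.

Now suppose $m$ is a partial product, so that $n_1\mid m$. The addition $1+(2m+P-1)$ overflows only if $n_1\mid P$. The addition $(m-q-1)+(m+1)$ has sum less than $2m$, so it can overflow only modulo a partial product $d$ dividing $m$. This requires $d\mid m-q$, hence $n_1\mid q$. As $\gcd(P,q)=1$, one of the two additions does not overflow.

\smallskip
\noindent\textbf{Case 2: $n=4p$ with $p\geq11$ prime.}
Let $f$ take the values $0,1,\varphi,\varphi+1,2\varphi$ at $0,1,2,3,4\in\ZZ/p\ZZ$, and the value $2\varphi+1$ elsewhere. This is a length function, since $1\leq\varphi\leq2$. On $\ZZ/p\ZZ\times(\ZZ/2\ZZ)^2$, put $w(a,b,0)=\max(f(a),g(b))$ and $w(a,b,1)=10+g(b)$. As before, $w$ is a length function. Its weights satisfy
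\[
x_1=1,\quad x_5=\varphi,\quad x_{10}=\varphi+\varphi^2,\quad x_{3p-1}=10,\quad x_{3p}=10+\varphi.
\]
So $(5,5)$ and $(1,3p-1)$ are extreme. If $p\mid n_1$, then $5+5$ does not overflow. Otherwise $n_1\in\{2,4\}$ does not divide $3p$, and $1+(3p-1)$ does not overflow.

\smallskip
\noindent\textbf{The two cases suffice.}
Let $p$ be the largest prime factor of $n$. If $p\geq5$, take $P=p$, let $q$ be the least prime factor of $n$, and put $r=n/(pq)\geq2$. Either Case 1 applies, or $r=2$. In the latter event $n=4p$, and $p\geq11$ because $n\neq20,28$. If $p=3$, then either $12\mid n$ and $n\geq36$, or $n=2\cdot3^b$ with $b\geq3$. Case 1 applies with $(P,q)=(4,3)$ or $(9,2)$ respectively.
\end{proof}

\section{Computing $\Spe(\Sigma_n)$ in new degrees}\label{sec:good}

In this section $L$ has characteristic zero. We write $V^\perp$ for the orthogonal complement under the trace form.

\begin{definition}
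A \emph{model} of $K/L$ is a map $c$ from subspaces of $K$ to subsets of $\Gamma_n$ such that $|c(V)|=\dim V$, $c(L)=\{0\}$, and $c(U)+c(V)\subseteq c(W)$ whenever $UV\subseteq W$.
\end{definition}

Taking $U=L$ shows that a model preserves inclusions. If $K/L$ has a model, then every filtration has the same weights as a length function on $\Gamma_n$, namely $w(g)=\min\{a:g\in c(W_a)\}$.

\subsection{Constructing models}

Let $\mfT$ be a tower type with prime entries. Reading coordinates as digits gives a bijection $\nu\colon\Gamma_n\to[n]$. We will use the following observation.

\smallskip
$(*)$ \emph{Given $g,h\in\Gamma_n$, we can lower their digits, without changing $g+h$, so that $\nu(g)+\nu(h)$ does not overflow modulo $\mfT$. Then $\nu(g+h)=\nu(g)+\nu(h)$.}

\smallskip
\noindent Indeed, replace each pair of digits $(a,b)$ modulo $p$ having $a+b\geq p$ by $(a+b-p,0)$.

Call $K/L$ a \emph{chain extension} if the degrees of its intermediate fields are totally ordered by divisibility. These degrees are then partial products of some $\mfT$ with prime entries. If $\dim A>i$ and $\dim B>j$, then Theorem \ref{thm:kneser}(1) gives $\dim AB\geq h(\lfloor i/h\rfloor+\lfloor j/h\rfloor+1)$. So in a chain extension,
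\begin{equation}\label{eq:chain}
\dim AB>i+j\quad\text{whenever $i+j$ does not overflow modulo $\mfT$.}
\end{equation}

\begin{lemma}\label{lem:models}
The extension $K/L$ has a model in each of the following cases:
\begin{enumerate}
\item it is a chain extension;
\item there is a quadratic subextension $M$ such that $K/M$ has a model;
\item $n=2p^k$ with $p$ an odd prime;
\item there is a cyclic subextension $M$ of degree $3$ or $5$ such that $K/M$ is a chain extension.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $c(V)=\{g:\nu(g)<\dim V\}$, and use $(*)$ and \eqref{eq:chain}.

For (2), write $M=L(\alpha)$ with $\alpha^2\in L$, and let $c'$ be a model of $K/M$. The spaces $V^+=V+\alpha V$ and $V^-=V\cap\alpha V$ are the smallest $M$-space containing $V$ and the largest $M$-space inside $V$. Their $M$-dimensions add up to $\dim V$. If $UV\subseteq W$, then $U^+V^+\subseteq W^+$, and both $U^-V^+$ and $U^+V^-$ lie in $W^-$. Hence $c(V)=(\{0\}\times c'(V^+))\cup(\{1\}\times c'(V^-))$ is a model.

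We prove (3) and (4) together. In (3), put $m=2$, and let $L'$ be the fixed field of a Sylow $p$-subgroup of the Galois group of the normal closure of $K$. Its orbits on the embeddings of $K$ have $p$-power size divisible by $p^k$, so there are two orbits, each of size $p^k$. In (4), put $m=[M:L]$ and $L'=M$. In both cases
\[
K\otimes_LL'=\prod_{y\in\ZZ/m\ZZ}K_y,
\]
where the $K_y/L'$ are chain extensions of degree $n/m$ with a common tower type $\mfT'$. For $S\subseteq\ZZ/m\ZZ$, let $\rho_V(S)$ be the $L'$-dimension of the image of $V\otimes L'$ in $\prod_{y\in S}K_y$. This function of $S$ is submodular. In (4) it is translation invariant, because a generator of the Galois group of $L'/L$ preserves $V\otimes L'$ and shifts the factors. Define
\[
s_i(V)=\min_{|S|=i}\rho_V(S),\qquad\mu_i(V)=s_{i+1}(V)-s_i(V)\quad(i\in[m]).
\]
Then $0\leq\mu_i(V)\leq n/m$ and $\sum_i\mu_i(V)=\dim V$.

\smallskip
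\noindent\textbf{Claim: $\mu_i(V)$ is nonincreasing in $i$.}
For $m\in\{3,5\}$, every nonempty proper subset $S$ of $\ZZ/m\ZZ$ is an arithmetic progression. So it has a translate $S'$ with $|S\cup S'|=|S|+1$. Applying submodularity to a minimizing $S$ of size $i$ gives $2s_i\geq s_{i-1}+s_{i+1}$.

For $m=2$ we need $\rho_V(\{y\})\geq\frac12\dim V$. Choose $\dim V$ embeddings of $K$ whose restrictions to $V$ are linearly independent. Every Galois translate of this set has the same property. By averaging, some translate has at least half of its members among the $n/2$ embeddings belonging to $K_y$. This proves the claim.

\smallskip
Put $c(V)=\{(i,g)\in\ZZ/m\ZZ\times\Gamma_{n/m}:\nu(g)<\mu_i(V)\}$, with $\nu$ defined by $\mfT'$. This set is closed under lowering digits. By $(*)$, it remains to prove the following. Suppose $UV\subseteq W$, $i+j<m$, $a<\mu_i(U)$, $b<\mu_j(V)$, and $a+b$ does not overflow modulo $\mfT'$. Then $a+b<\mu_{i+j}(W)$.

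Choose sets $S,T,R$ of sizes $i,j,i+j+1$ that minimize $\rho_U,\rho_V,\rho_W$ respectively. The sizes of $S$, $T$ and the complement of $R$ add up to $m-1$. We may assume that these three sets are disjoint. For $m=2$ this is automatic. For $m\in\{3,5\}$, the two largest sizes have product less than $m$, so those two sets have disjoint translates. The third set has at most one element and can be translated off both. Thus $R=S\sqcup T\sqcup\{y\}$ for some $y$.

Let $U(S;y)\subseteq K_y$ consist of the $y$-components of those elements of $U\otimes L'$ that vanish on $S$. Its dimension is $\rho_U(S\cup\{y\})-\rho_U(S)\geq\mu_i(U)>a$. Similarly $V(T;y)$ has dimension greater than $b$. Their product lies in $W(S\cup T;y)$, whose dimension is $\rho_W(R)-\rho_W(S\cup T)\leq\mu_{i+j}(W)$. Now apply \eqref{eq:chain} in $K_y/L'$.
\end{proof}

If $K\otimes_LL'$ is a field with a model over $L'$, then $V\mapsto c(V\otimes L')$ is a model of $K/L$. When constructing a model, we may therefore assume that $K/L$ is \emph{minimal}. By this we mean that the Galois group $G$ of its normal closure has no proper subgroup acting transitively on the embeddings of $K$. This base change preserves the degree of every subfield we started with. A minimal extension has the following properties.
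\begin{enumerate}
\item[(M1)] $G$ has no proper subgroup of index prime to $n$, since such a subgroup is transitive.
\item[(M2)] A normal subgroup of prime index $\ell$ gives a cyclic subfield of $K$ of degree $\ell$. Indeed, it is intransitive, so it contains a point stabilizer.
\item[(M3)] If $K$ has a subfield of degree $2$, $3$ or $4$, then it has a cyclic subfield of degree $2$ or $3$. This follows from (M2), since $S_4$ is solvable.
\item[(M4)] If $n=2^ap$ and $K$ has a subfield $H$ of degree $2^j$ with $1<2^j<p$, then $K$ has a quadratic subfield. Indeed, the normal closure of $H$ has degree prime to $p$, so its group is a $2$-group by (M1), and (M2) applies.
\end{enumerate}

\begin{proposition}\label{prop:models}
Every extension of degree $n$ has a model if $n$ is a prime power, $2p^k$, $12$, $15$, or $2^ap$ with $p>2^a$.
\end{proposition}

\begin{proof}
The first two cases are Lemma \ref{lem:models}(1) and (3). Assume $K/L$ is minimal and is not a chain extension. If $n=12$ or $15$, there is a subfield of degree $2$, $3$ or $4$. Apply (M3), and then Lemma \ref{lem:models}(2) or (4). If $n=2^ap$, there is a subfield of degree $2^j>1$. Apply (M4), Lemma \ref{lem:models}(2), and induction on $a$.
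\end{proof}

\subsection{The subfields that constrain a filtration}

For a single filtration, we need less than a model.

\begin{lemma}\label{lem:two}
Suppose the weights of a filtration of $K/L$ are not those of a length function on $\Gamma_n$. Then there are subfields $H,H'$ with $HH'\neq K$ such that neither degree divides the other.
\end{lemma}

\begin{proof}
Refine the filtration to a flag $L=F_0\subset\dots\subset F_{n-1}=K$. Call $(i,j)$ \emph{deficient} if $i+j<n$ and $x_{i+j}>x_i+x_j$. Then $F_iF_j\subseteq F_{i+j-1}$. Attach to this pair the field $H=\Stab(F_iF_j)$, of degree $h$. By Theorem \ref{thm:kneser}(1), $i+j$ overflows modulo $h$.

Suppose the degrees $h$ that occur are totally ordered by divisibility. Choose $\mfT$ with prime entries having all of them as partial products. Every deficient pair overflows modulo $\mfT$, so $w(g)=x_{\nu(g)}$ is a length function by $(*)$. This contradicts the hypothesis. It therefore suffices to show that $HH'\neq K$ for the fields attached to any two deficient pairs.

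For a deficient pair, put $A_1=F_i$, $A_2=F_j$ and $A_3=F_{i+j-1}^\perp$. These spaces are nonzero, their dimensions add up to $n+2$, and the trace vanishes on $A_1A_2A_3$. In particular, the product of any two of them is a proper subspace. Since $HA_3\subseteq(A_1A_2)^\perp$, Theorem \ref{thm:kneser}(1) gives
\[
\sum_{s=1}^3(\dim HA_s-\dim A_s)\leq h-2.
\]
We deduce that $A_sA_t$ is $H$-stable for $s\neq t$. Let $u\in HA_s$ and $v\in HA_t$ be nonzero. The subspaces $u^{-1}A_s\cap H$ and $v^{-1}A_t\cap H$ of $H$ have dimensions adding up to more than $h$. Their product is $H$, since otherwise they would be orthogonal under a nondegenerate pairing on $H$. Thus $Huv\subseteq A_sA_t$, as required.

Take a second deficient pair, with spaces $A_s'$ and field $H'$. For each $s$, one of $A_s,A_s'$ contains the other. After exchanging the two pairs if necessary, we have $A_s\subseteq A_s'$ and $A_t\subseteq A_t'$ for two distinct indices $s,t$. The proper subspace $A_s'A_t'$ then contains $H'A_sA_t$, which is a nonzero $HH'$-space. So $HH'\neq K$.
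\end{proof}

\begin{proposition}\label{prop:good}
If $n$ is as in Theorem \ref{thm:spectrum}, then the weights of every filtration of $K/L$ are the weights of a length function on $\Gamma_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:two}, we may assume that $K$ has subfields of degrees $d,d'$, neither dividing the other, with $\operatorname{lcm}(d,d')<n$. We show that $K/L$ then has a model. We may assume it is minimal. Proposition \ref{prop:models} covers prime powers, $2p^k$ and $12$.

If $n=2^ap$, then one of $d,d'$ is $2^j$ with $1\leq j\leq a-1$. When $p>2^{a-1}$, (M4) gives a quadratic subfield $M$, and $K/M$ has a model by Proposition \ref{prop:models}. When $n=24$, (M3) gives a cyclic subfield $M$ with $[K:M]=12$ or $8$. In each case Lemma \ref{lem:models}(2) or (4) applies.

If $n=\ell p^2$ with $\ell\in\{3,5\}$ and $p\neq\ell$, then $\{d,d'\}=\{\ell,p\}$. Unless $n\in\{12,20,45\}$, the integer $(\ell-1)!$ is prime to $n$. By (M1), the subfield of degree $\ell$ is then cyclic, and Lemma \ref{lem:models}(4) applies.

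The degrees left are $n=15p$ with $p\in\{2,3\}$. If there is a quadratic subfield, use Lemma \ref{lem:models}(2) and the model in degree $15$. Otherwise $\{d,d'\}=\{3,5\}$, and $G$ has no subgroup of index $2$ by (M2). So the cubic subfield $H_3$ is cyclic, and the normal closure of the quintic subfield $H_5$ has group $G_5=\ZZ/5\ZZ$ or the alternating group $A_5$.

If $K/H_3$ is a chain extension, we are done by Lemma \ref{lem:models}(4). If not, there is a subfield $E\supset H_3$ of degree $3p$, and $K=EH_5$. The group $G'$ of the normal closure of $E$ has order prime to $5$, so it has no nontrivial quotient in common with $G_5$. Hence $G=G'\times G_5$, and minimality forces $G_5=\ZZ/5\ZZ$. The intermediate fields of $K/H_5$ correspond to those of $E/L$, whose degrees are $1$, $3$ and $3p$. So Lemma \ref{lem:models}(4) applies to $H_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
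Combine Theorem \ref{thm:flags}, Lemma \ref{lem:ab} and Proposition \ref{prop:good}.
\end{proof}

\section{Proving that abelian groups do not suffice}\label{sec:bad}

We find an extension of degree $105$ that has no model, and then encode this failure in a single filtration of a larger field.

\subsection{Weak models}

Identify $\Gamma=\Gamma_{105}$ with the box $[3]\times[5]\times[7]$. A \emph{down-set} is a subset closed under lowering coordinates. Let $K/L$ have degree $105$ and characteristic zero. A \emph{weak model} of a family of nonzero subspaces assigns to each member $V$ a set $c(V)\subseteq\Gamma$ of size $\dim V$. We require that $c(U)+c(V)+c(W)\neq\Gamma$ whenever $U,V,W$ are members with $UVW\neq K$.

\begin{lemma}\label{lem:weak}
If the family of all nonzero subspaces has a weak model, then $K/L$ has a model whose values are down-sets.
\end{lemma}

\begin{proof}
To compress a set in one coordinate, replace its intersection with each line in that direction by the initial segment of the same size. Compressing $D$ in the three coordinates in turn gives a down-set $D^*$ of the same size. The Cauchy--Davenport theorem gives $D_1^*+D_2^*\subseteq(D_1+D_2)^*$. We may therefore assume that every $c(V)$ is a down-set. In particular $c(L)=\{0\}$. Put $c(0)=\emptyset$.

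A sum of down-sets is a down-set, so it is proper exactly when it omits $\omega=(2,4,6)$. Let $0\neq W\neq K$. Since $LWW^\perp\neq K$, the sets $c(W^\perp)$ and $\omega-c(W)$ are disjoint. By counting, they are complementary. If $0\neq UV\subseteq W$, then $UVW^\perp\neq K$, so $\omega\notin c(U)+c(V)+c(W^\perp)$. This says that $c(U)+c(V)\subseteq c(W)$.
\end{proof}

\subsection{An extension with no model}

A field is \emph{pseudo algebraically closed} (PAC) if every geometrically irreducible variety over it has a dense set of rational points. Finite extensions of PAC fields are PAC \cite[Corollary 11.2.5]{FJ}. By a theorem of Jarden, there is a PAC subfield of $\overline\QQ$ with absolute Galois group $\widehat\ZZ$ \cite[Theorems 18.5.6 and 18.6.1]{FJ}.

\begin{lemma}\label{lem:link}
Let $F$ be a PAC field of characteristic zero, and let $K=F(u)=F(u')$ have degree $m\geq2$ over $F$. There are $f,f'\in F[T]$, each a composition of polynomials of degree at most $2$, with $f(u)=f'(u')\notin F$.
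\end{lemma}

\begin{proof}
Regard $K$ as an affine space $X$ over $F$. Over $\overline F$ it becomes $\AAA^m$, polynomials act coordinatewise, and $u$ has distinct coordinates. Let $\AAA^3$ parametrize the polynomials of degree at most $2$, and define
\[
\Psi_s\colon(\AAA^3)^s\to X,\qquad(g_1,\dots,g_s)\mapsto g_s(\cdots g_1(u)\cdots).
\]
We show that for large $s$ this map is dominant with geometrically irreducible generic fiber. The same then holds for the map $\Psi_s'$ defined by $u'$. So the fiber product of $\Psi_s$ and $\Psi_s'$ has a geometrically irreducible component, defined over $F$, that dominates $X$. An $F$-point of it lying over $K\setminus F$ gives $f$ and $f'$. In the two steps below we work over $\overline F$.

\smallskip
\noindent\textbf{Step 1: dominance.}
The closures of the images of the $\Psi_s$ form an increasing sequence of irreducible varieties. They stabilize at some $Y\ni u$ that is mapped into itself by every $g\in\AAA^3$. Invariance under translations shows that $(1,\dots,1)$ is tangent to $Y$ at every smooth point.

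Let $a$ be a constant that is not a coordinate of $u$. The map $g=(T-a)^2$ is finite, so it maps $Y$ onto $Y$. At a general $v\in Y$ its differential is invertible and carries $T_vY$ onto $T_{g(v)}Y$. Hence $T_vY$ contains the vector $(1/(v_i-a))_i$. For $m$ distinct values of $a$ these vectors are independent, by the Cauchy determinant. So $Y=X$.

\smallskip
\noindent\textbf{Step 2: irreducibility.}
Suppose $\Psi_s$ is dominant. Factor $\Psi_{s+1}$ as
\[
(\AAA^3)^s\times\AAA^3\xrightarrow{\ \Psi_s\times\mathrm{id}\ }X\times\AAA^3\xrightarrow{\ \Phi\ }X,\qquad\Phi(v,g)=g(v).
\]
Let $R\subseteq S\subseteq\Omega$ be the three function fields, and let $R'$ be the algebraic closure of $R$ in $\Omega$. We must show that $R'=R$.

The map $\Phi$ has the section $v\mapsto(v,T)$, so its generic fiber has a smooth rational point. Thus $R$ is algebraically closed in $S$, and $R'S=R'\otimes_RS$. This field lies in the algebraic closure of $S$ in $\Omega$, which is pulled back from a finite cover of the first factor of $X\times\AAA^3$. So $R'S/S$ is unramified along every prime divisor that dominates the first factor.

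Let $D=\{P=0\}$ be a prime divisor of the target $X$. The polynomial $P(g(v))$ depends on $g$, as one sees by taking $g=bT$. So some component $D'$ of $\Phi^{-1}(D)$ dominates the first factor. The map $\Phi$ is smooth unless the derivative of $g$ vanishes at two coordinates of $v$, which happens in codimension $2$. Hence $D'$ dominates $D$ with ramification index $1$. It follows that $R'/R$ is unramified along $D$. This holds for every $D$. By purity of the branch locus and the simple connectedness of affine space, $R'=R$.
\end{proof}

\begin{proposition}\label{prop:nomodel}
Let $L$ be a PAC field of characteristic zero, and let $K/L$ be cyclic of degree $105$. Then $K/L$ has no model whose values are down-sets.
\end{proposition}

\begin{proof}
Suppose $c$ is such a model. For $\ell\in\{3,5,7\}$, let $K_\ell$ be the subfield of degree $\ell$. Let $C_\ell\subseteq\Gamma$ be the subgroup of order $\ell$, with standard generator $\epsilon_\ell$. The set $c(K_\ell)$ is closed under addition, so it equals $C_\ell$. Hence $c(V)$ is $C_\ell$-stable for every $K_\ell$-space $V$.

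\smallskip
\noindent\textbf{Part A: directions.}
For $u\notin K_\ell$, the set $c(K_\ell\la1,u\ra)$ is a $C_\ell$-stable down-set of size $2\ell$. So it equals $C_\ell+\{0,\epsilon_{\ell'}\}$ for some prime $\ell'\neq\ell$, which we call the \emph{direction of $u$ over $K_\ell$}. If $u\in K_\ell K_{\ell''}$, its direction is $\ell''$, because $c(K_\ell K_{\ell''})=C_\ell+C_{\ell''}$. Squaring and counting, we find
\begin{equation}\label{eq:square}
c(K_\ell\la1,u,u^2\ra)=C_\ell+\{0,\epsilon_{\ell'},2\epsilon_{\ell'}\}.
\end{equation}
Thus every element of $K_\ell\la1,u,u^2\ra\setminus K_\ell$ has the same direction as $u$. By Lemma \ref{lem:link}, all generators of $K/K_\ell$ have the same direction $d(\ell)$.

The map $d$ has no fixed point on the three-element set $\{3,5,7\}$, so it is not an involution. We may therefore name the three primes $p,q,r$ so that $d(p)=q$ and $d(q)=r$.

\smallskip
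\noindent\textbf{Part B: a special element.}
Let $\sigma$ generate the Galois group of $K_p/L$. Choose $\alpha\in K_p\setminus L$ and $\beta\in K_q\setminus L$, and put $\delta=\alpha-\sigma(\alpha)$. Consider the $L$-variety of pairs $(t,\zeta)\in K\times K_pK_r$ with $\alpha t-\beta t^2=\zeta$. Over $\overline L$ its equations are
\[
\alpha_it_{ijk}-\beta_jt_{ijk}^2=\zeta_{ik}\qquad(i\in[p],\ j\in[q],\ k\in[r]).
\]
For fixed $(i,k)$, they define a fiber product of $q$ double covers of the $\zeta_{ik}$-line. The finite branch points $\alpha_i^2/4\beta_j$ are distinct, so this curve is irreducible. Our variety is the product of these curves, so it is geometrically irreducible.

On it, the functions $t_{ijk}$ are pairwise distinct. So are the functions $t_{ijk}-\zeta_{ik}/\delta_i$, and so are the $\zeta_{ik}$. Choose an $L$-point at which each of these three families takes distinct values, and put $z=\zeta/\delta$ and $y=t-z$. Then $t$ and $y$ each generate $K/L$, we have $z\in K_pK_r\setminus K_p$, and
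\begin{equation}\label{eq:special}
y+z=t,\qquad\alpha y+\sigma(\alpha)z=\beta t^2.
\end{equation}
Over $K_p$, the element $y$ has direction $q$ and $z$ has direction $r$. Over $K_q$, the element $t$ has direction $r$.

\smallskip
\noindent\textbf{Part C: the contradiction.}
Define
\[
V=K_p+\{ay+\sigma(a)z:a\in K_p\},\qquad U=K_p\la1,y,z,yz\ra+\{ay^2+\sigma(a)z^2:a\in K_p\}.
\]
Then $\dim V=2p$, $\dim U\leq5p$ and $VV\subseteq U$. We have
\[
C_p\subseteq c(V)\subseteq c(K_p\la1,y,z\ra)=C_p+\{0,\epsilon_q,\epsilon_r\}.
\]
Let $h_q$ and $h_r$ be the numbers of elements of $c(V)$ in $\epsilon_q+C_p$ and $\epsilon_r+C_p$. Then $h_q+h_r=p$.

By \eqref{eq:special}, $V$ contains the three-dimensional space $Q=L\la1,t,\beta t^2\ra$. Also $Q\subseteq K_q\la1,t,t^2\ra$, so \eqref{eq:square} gives $c(Q)\subseteq C_q+C_r$. It follows that $c(Q)=\{0,\epsilon_q,\epsilon_r\}$. Hence $h_q,h_r\geq1$.

Since $U$ contains $K_p\la1,y\ra\cdot K_p\la1,z\ra$, the set $c(U)$ contains the $4p$ elements of $C_p+\{0,\epsilon_q,\epsilon_r,\epsilon_q+\epsilon_r\}$. It also contains $c(V)+c(V)$, which meets the cosets $2\epsilon_q+C_p$ and $2\epsilon_r+C_p$ in at least
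\[
\min(p,2h_q-1)+\min(p,2h_r-1)\geq\min(p+1,2p-2)>p
\]
elements. So $|c(U)|>5p\geq\dim U$, a contradiction.
\end{proof}

\subsection{From subspaces to a filtration}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Take a PAC subfield of $\overline\QQ$ that has a cyclic extension of degree $105$. By Lemma \ref{lem:weak} and Proposition \ref{prop:nomodel}, the nonzero subspaces of this extension have no weak model. Each subspace has only finitely many possible values of $c$. By compactness, some finite family $V_1,\dots,V_k$ has no weak model.

The extension and this family descend to a number field, of degree $d_0$ say. We may then make any linearly disjoint base change. So for every multiple $d$ of $d_0$, there are a number field $L$ of degree $d$, an extension $K/L$ of degree $105$, and subspaces $V_1,\dots,V_k$ with no weak model.

Put $e_a=4^{k+2}+4^a$ for $1\leq a\leq k$, and fix a prime $\ell>4^{k+3}$. For $e\geq0$, let $U_e$ be the sum of the products $V_{a_1}\cdots V_{a_s}$ with $e_{a_1}+\dots+e_{a_s}=e$; in particular $U_0=L$. Then $U_eU_f\subseteq U_{e+f}$. A sum of at most three of the $e_a$ is less than $\ell$ and has only one representation, up to order. Hence
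\[
U_{e_a}=V_a,\qquad U_{e_a+e_b+e_{b'}}=V_aV_bV_{b'}.
\]

Let $\theta$ be an $\ell$-th root of a rational prime that is unramified in $K$. Then $K(\theta)$ has degree $n=105d\ell$ over $\QQ$. Let $W_a$ be the sum of the spaces $U_e\theta^e$ with $3e\leq a$ and the spaces $K\theta^e$ with $3e+1\leq a$, where $e\in[\ell]$. This is a filtration of $K(\theta)/\QQ$. By Theorem \ref{thm:flags}, its rescaled weights give a point of $\Spe(\Sigma_n)$.

Suppose these weights come from a length function $w$ on an abelian group $\Delta$ of order $n$. Every value of $w$ has the form $3e$ or $3e+1$. So the sets $S_e=\{w\leq3e+1\}$ satisfy $S_e+S_f\subseteq S_{e+f}$, and they have size $105d(e+1)$ for $e\in[\ell]$. In particular, $S_0$ is a subgroup of index $\ell$, and each $S_e$ is a union of its cosets. Write $S_1=S_0\cup(g+S_0)$. Since $\ell$ is prime, induction gives $S_e\setminus S_{e-1}=eg+S_0$ for $1\leq e<\ell$.

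Put $D_e=\{w=3e\}\subseteq eg+S_0$. Then $D_0$ is a subgroup of order $d$, and $D_e$ is a union of $\dim_LU_e$ of its cosets. If $e+f<\ell$, then $D_e+D_f$ lies in $(e+f)g+S_0$, and $w\leq3(e+f)$ on it. Hence $D_e+D_f\subseteq D_{e+f}$. The group $S_0/D_0$ is abelian of order $105$, so it is isomorphic to $\Gamma$. The sets
\[
c(V_a)=(D_{e_a}-e_ag)/D_0\subseteq S_0/D_0
\]
therefore form a weak model of $V_1,\dots,V_k$, a contradiction. Together with Lemma \ref{lem:ab}, this proves the theorem with $N=105d_0\ell$.
\end{proof}

\section{Bounds on scrollar invariants of curves}\label{sec:curves}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $K=k(C)$ and $L=k(\PP^1)$, and let $D=\pi^*(\infty)$. Identify the generic fiber of each line bundle with $K$. For an integer $a$, the $L$-span of $H^0(C,\cL(aD))$ has dimension $\#\{i:e_i(\cL)\leq a\}$. So the $L$-spans $W_a$ of the spaces $H^0(C,\cO_C(\lfloor a\rfloor D))$ form a filtration of $K/L$ with weights $x_i=e_i(\cO_C)$. The second assertion now follows from Proposition \ref{prop:good}.

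For the first, take $\mfT$ from Proposition \ref{prop:golden}, and let $B$ be the $L$-span of $H^0(C,\cL(e_j(\cL)D))$. If $i+j$ does not overflow modulo $\mfT$, then $W_{\varphi x_i}B$ has dimension greater than $i+j$. It is spanned by sections of $\cL(aD)$ with $a=\lfloor\varphi x_i\rfloor+e_j(\cL)$. Hence $e_{i+j}(\cL)\leq a$.
\end{proof}

\end{document}
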